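\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LV}{\mathcal{L}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[A short proof of a large value estimate]{A Short Proof of the Large Value Estimate for Dirichlet Polynomials with Characters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Large value estimates; the Guth--Maynard method; zeros of Dirichlet $L$-functions.}

\begin{abstract}
A short proof is given of the large value estimate of Chen, Gupta and Li, and of its consequence
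\[
\sum_{\chi\bmod q}N(\sigma,T,\chi)\ll_\epsilon (qT)^{7(1-\sigma)/3+\epsilon}.
\]
The large value estimate is obtained at full strength from the large sieve inequality, Poisson summation and the divisor bound.

Bessel's inequality replaces the iterative treatment of sums over affine transformations. The mean value theorem replaces Heath-Brown's theorem on double zeta sums, and a divisor count replaces the approximate functional equation.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give a short proof of the following theorem of Chen, Gupta and Li \cite[Theorem 1.1]{CGL}. Call a set of pairs $(t,\chi)$ \emph{well-spaced} if $|t-t'|\ge1$ for any two distinct members $(t,\chi)$, $(t',\chi)$ with the same character.

\begin{theorem}[Large value estimate]\label{LVE}
Let $N,T\ge1$, $V>0$ and $|a_n|\le 1$. Let $W$ be a well-spaced set of pairs $(t,\chi)$, with $|t|\le T$ and $\chi$ a character modulo $q$, on which
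\[
\bigg|\sum_{N<n\le 2N}a_n\chi(n)n^{it}\bigg|\ge V.
\]
Then for every $q_1\mid q$ and every $\epsilon>0$,
\[
|W|\ll_\epsilon (qT)^\epsilon\big(N^2V^{-2}+qq_1^{-\frac12}T^{\frac12}N^3V^{-4}+qq_1^{\frac13}TN^2V^{-4}+qTN^{\frac{12}5}V^{-4}\big).
\]
In particular, the choice $q_1=q$ gives
\[
|W|\ll_\epsilon (qT)^\epsilon\big(N^2V^{-2}+(qT)^{\frac12}N^3V^{-4}+q^{\frac43}TN^2V^{-4}+qTN^{\frac{12}5}V^{-4}\big).
\]
\end{theorem}

In \cite{CGL} the characters are primitive and $N\ge(qT)^{2/3}$; we need neither assumption. The case $q=1$ contains the theorem of Guth and Maynard \cite[Theorem 1.1]{GM}, since $T^{1/2}N^3\le N^{18/5}+TN^{12/5}$. For comparison, the mean value theorem and the Hal\'asz--Montgomery--Huxley method give
\[
|W|\ll_\epsilon(qT)^\epsilon\big(N^2V^{-2}+qT\min(NV^{-2},N^4V^{-6})\big).
\]
At $N=(qT)^{4/5}$ and $V=N^{3/4}$ the exponent of $qT$ here is $3/5$, and Theorem \ref{LVE} lowers it to $8/15$.

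Write $N(\sigma,T,\chi)$ for the number of zeros $\rho$ of $L(s,\chi)$ with $\Re\rho\ge\sigma$ and $|\Im\rho|\le T$. We also deduce the whole of \cite[Theorem 1.2]{CGL}.

\begin{theorem}[Zero density estimate]\label{ZDE}
Let $1/2<\sigma<1$, $T\ge1$ and $Q=qT$, and put $\mathcal N=\sum_{\chi\bmod q}N(\sigma,T,\chi)$.
\begin{enumerate}
\item[(i)] For every $q_1\mid q$,
\[
\mathcal N\ll_\epsilon Q^\epsilon\Big((q_1^{\frac13}Q)^{\frac{3(1-\sigma)}{1+\sigma}}+(Q(q_1T)^{-\frac12})^{\frac{3(1-\sigma)}{\sigma}}+(q_1T)^{-\frac12}Q^{\frac{21-20\sigma}6}+Q^{\frac{15(1-\sigma)}{3+5\sigma}}\Big).
\]
\item[(ii)] If also $q_1\ge\sqrt q$, and $q_1T=Q^\beta$, then
\[
\mathcal N\ll_\epsilon Q^\epsilon\big(q_1^{\frac13}Q^2+q^3T^{\frac94}q_1^{-\frac34}+Q^B+Q^{\frac{30}{13}}\big)^{1-\sigma},
\]
where $B=\big(37+3\beta-\sqrt{9\beta^2+222\beta-71}\big)/12$.
\item[(iii)] For every $q$, $\mathcal N\ll_\epsilon Q^\epsilon\big(q^{7/3}T^2+Q^{30/13}\big)^{1-\sigma}\ll Q^{7(1-\sigma)/3+\epsilon}$.
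\item[(iv)] If no prime factor of $q$ exceeds $T$, then $\mathcal N\ll_\epsilon Q^{30(1-\sigma)/13+\epsilon}$.
\end{enumerate}
\end{theorem}

Earlier values in place of $7/3$ include Montgomery's $5/2$ \cite[Theorem 12.1]{Mont} and Huxley's $12/5$ \cite{Hux75}. Applications to primes and Goldbach numbers in progressions are given in \cite{CGL}.

Our proof keeps the strategy of Guth and Maynard. The cubic trace, the cancellation along a common dilation, the inequality \eqref{energystart} and its dissection by greatest common divisors are theirs. From \cite{CGL} we take the use of Ramanujan sums, the spacing of congruent fractions, the extension of Huxley's subdivision \cite{Hux72} to characters, and the idea of inserting the large polynomial into a second moment. Several of our preliminary devices appear in the work of Wang and Li \cite[Sections 3 and 4]{WL} on polynomials of length at most $(qT)^{1/2}$. They place $t$ on a grid, use a large sieve like Lemma \ref{sieve}, and remove the zero frequency in operator norm. They also prove a form of Proposition \ref{S2}, by reflection, and derive \eqref{huxley} from it.

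The main savings come from two steps which, as far as we know, are new. Section \ref{secS3} bounds the cubic trace directly, without the smoothing and the induction of \cite[Sections 7--9]{CGL}. Section \ref{secE} proves a sufficient energy bound without Heath-Brown's theorem \cite{HB79}, on which both \cite{GM} and \cite{CGL} depend. No result of \cite{CGL}, \cite{GM} or \cite{WL} is assumed.

\subsection{Notation and conventions}
Throughout, $Q=qT$. We write $X\lessapprox Y$ if $X\ll_\epsilon Q^\epsilon Y$ for every $\epsilon>0$, and $n\sim N$ if $N<n\le2N$. As usual $e(x)=e^{2\pi ix}$, $\phi$ is Euler's function and $\tau$ is the divisor function. We use freely the bounds $\tau(n)\ll_\epsilon n^\epsilon$ and $q/\phi(q)\lessapprox1$, and the bound $|C_q(j)|\le(j,q)$ for Ramanujan's sum $C_q(j)=\sum_{c\bmod q,\,(c,q)=1}e(cj/q)$. The norm of a matrix is its operator norm. Finally, we put
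\[
k(y)=\frac1{1+y^2},\qquad\text{so that}\qquad \hat k(\theta)=\int_{\mathbb R}k(y)e(-\theta y)\dd y=\pi e^{-2\pi|\theta|}.
\]

\section{Sketch outline}

Suppose for this sketch that $V=N^{3/4}$ and $N\le Q$. Once each $t$ is rounded to an integer, $W$ is a set of characters of a compact group, and orthogonality is exact. The Gram matrix of the vectors $(\chi(n)n^{it})_{n\sim N}$ has an eigenvalue $\gg|W|N^{1/2}$. Apply Poisson summation to its entries and delete the zero frequency. This moves the eigenvalues by $O(N)$, so unless $|W|\ll N^{1/2}$ the new matrix $H$ satisfies
\[
|W|^3N^{3/2}\ll NS_2+|S_3|,\qquad S_r=\tr(H^r).
\]

A single kernel estimate controls both traces. For $S_2$ it leads to counting solutions of $m_1n_1+m_2n_2=j$, and gives $S_2\lessapprox Q|W|N^{1/2}$. The trace $S_3$ is a trilinear form in the sum $R$ of the characters in $W$. The inequality of arithmetic and geometric means bounds it by a bilinear form in $|R|^{3/2}$. The Fourier expansion of that form has frequencies $\ell m$, and a non-zero integer has few such factorizations. So Bessel's inequality gives
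\[
|S_3|\lessapprox Q^2|W|^{3/2}+QN|W|^{1/2}E^{1/2},\qquad E=\|R\|_4^4.
\]

The energy $E$ is bounded by a sum of $|R(n_1/n_2)|^3$. Pairs with a small common divisor are handled by the large sieve. For the others we use $|R|^3\le|W||R|^2$ and the mean value theorem. This gives $E\lessapprox|W|N+|W|^2Q/N$, and hence
\[
|W|\lessapprox Q^{1/2}+Q^{4/3}N^{-1}+QN^{-2/3}.
\]
The last term is the price of the crude bound $|R|\le|W|$. It can be dropped, because it is at most $QN^{-3/5}$, a weighted geometric mean of the other two.

\section{Reduction to main proposition}\label{secred}

Let $G$ be the compact group $(\mathbb R_{>0}/e^{2\pi\Z})\times(\Z/q\Z)^\times$, with the invariant probability measure
\[
\int_Gf=\frac1{\phi(q)}\sum_{\substack{b\bmod q\\(b,q)=1}}\int_{e^{-\pi}}^{e^\pi}f(v,b)\,\frac{\mathrm dv}{2\pi v}.
\]
Norms $\|\cdot\|_p$ of functions refer to this measure. The characters of $G$ are the pairs $\xi=(t,\chi)$ with $t\in\Z$, acting by $\xi(v,b)=v^{it}\chi(b)$, and they are orthonormal. Let $\Omega(T)$ be the set of those with $|t|\le T$, so that $|\Omega(T)|\le3Q$. We identify a positive integer $n$ coprime to $q$ with $(n,n)\in G$, and put $\xi(n)=0$ for other $n$. Thus $\xi(n)=\chi(n)n^{it}$.

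Let $\LV(N,V)=\LV_{q,T}(N,V)$ be the largest size of a set $W\subseteq\Omega(T)$ for which there are coefficients $|a_n|\le1$ with
\begin{equation}\label{large}
|D(\xi)|\ge V\quad(\xi\in W),\qquad\text{where}\quad D(\xi)=\sum_{n\sim N}a_n\xi(n).
\end{equation}

\begin{proposition}\label{main}
For all $N\ge1$ and $V>0$,
\begin{align}
\LV(N,V)&\lessapprox N^2V^{-2}+QN^4V^{-6},\label{huxley}\\
\LV(N,V)&\lessapprox N^2V^{-2}+Q^{\frac12}N^3V^{-4}+Q^{\frac43}N^2V^{-4}.\label{mainbound}
\end{align}
\end{proposition}

The next lemma passes from integer $t$ to real $t$. The parameter $\kappa$ is needed only in Section \ref{secZ}.

\begin{lemma}[Rounding]\label{round}
Let $|a_n|\le 1$, and let $W$ be a well-spaced set of pairs $(t,\chi)$ with $t\in[-T,T]$. Suppose that for each pair there is $\kappa\in[0,1]$ with $|\sum_{n\sim N}a_n\chi(n)(n/N)^{-\kappa+it}|\ge V$. Then
\[
|W|\le2\sum_{j\ge0}\LV\big(N,e^{-2}(\log2)^{-j}V\big).
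\]
\end{lemma}

\begin{proof}
Round $t$ towards zero to an integer $t'$. At most two pairs give the same $(t',\chi)\in\Omega(T)$. Put $z=-\kappa+i(t-t')$ and expand $(n/N)^z=\sum_jz^j\log^j(n/N)/j!$. Since $\sum_j|z|^j/j!\le e^2$, some $j$ satisfies
\[
\bigg|\sum_{n\sim N}a_n\log^j(n/N)\chi(n)n^{it'}\bigg|\ge e^{-2}V.
\]
The coefficients here are at most $(\log 2)^j$ in modulus, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{LVE} assuming Proposition \ref{main}]
Let $q_1\mid q$, $1\le T_0\le T$ and $Q_0=q_1T_0$. The characters modulo $q_1$ induce a subgroup of index $\phi(q)/\phi(q_1)\le q/q_1$ in the characters modulo $q$. So $\Omega(T)$ is covered by $O(Q/Q_0)$ sets of the form $\{\xi_0\cdot(t,\chi):|t|\le T_0,\ \chi\bmod q_1\}$. On each of them we absorb $\xi_0(n)$ into $a_n$. By \eqref{mainbound},
\[
\LV_{q,T}(N,V)\ll\frac Q{Q_0}\LV_{q_1,T_0}(N,V)\lessapprox Q\big(Q_0^{-1}N^2V^{-2}+Q_0^{-\frac12}N^3V^{-4}+Q_0^{\frac13}N^2V^{-4}\big).
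\]
If $V^2\le NQ_0^{1/2}$, the first term on the right is at most the second. Otherwise $N^4V^{-6}\le Q_0^{-1/2}N^3V^{-4}$, and we use \eqref{huxley} instead. In both cases
\[
\LV(N,V)\lessapprox N^2V^{-2}+QV^{-4}\big(Q_0^{-\frac12}N^3+Q_0^{\frac13}N^2\big).
\]
Call an interval $[Q_1,Q_2]$ \emph{admissible} if it is covered by the intervals $[d,dT]$ with $d\mid q$. We may take $Q_0$ to be its nearest point to $N^{6/5}$, which gives
\begin{equation}\label{subdiv}
\LV(N,V)\lessapprox N^2V^{-2}+QV^{-4}\big(Q_2^{-\frac12}N^3+Q_1^{\frac13}N^2+N^{\frac{12}5}\big).
\end{equation}
Take $[Q_1,Q_2]=[q_1,q_1T]$ and apply Lemma \ref{round} with $\kappa=0$. The sum over $j$ converges geometrically, since $\log2<1$.
\end{proof}

To prove Proposition \ref{main} we use the large sieve inequality \cite[Theorem 7.7]{IK}: if the real numbers $\theta_j$ are $\delta$-separated modulo $2\pi$ and $U\ge1$, then
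\[
\sum_j\bigg|\sum_{t\in\Z,\ |t|\le U}c_te^{it\theta_j}\bigg|^2\ll(U+\delta^{-1})\sum_t|c_t|^2.
\]

\begin{lemma}[Large sieve on $G$]\label{sieve}
Let $x_j=(v_j,b_j)$ be points of $G$, with all $v_j$ in an interval $[X,4X]$. Suppose that $|\log(v_i/v_j)|\ge q/\Delta$ whenever $i\ne j$ and $b_i=b_j$. Then every linear combination $F$ of the characters in $\Omega(2T)$ satisfies
\[
\sum_j|F(x_j)|^2\ll(Q+\Delta)\|F\|_2^2.
\]
\end{lemma}

\begin{proof}
As $\log4<\pi$, the numbers $\log v_j$ with $b_j=b$ are $q/\Delta$-separated modulo $2\pi$. These points therefore contribute $\ll(T+\Delta/q)\int_{e^{-\pi}}^{e^\pi}|F(v,b)|^2\dd v/v$. Now sum over $b$.
\end{proof}

The integers in $(X,4X]$ coprime to $q$ satisfy the hypothesis with $\Delta=4X$. By duality we obtain the mean value theorem
\begin{equation}\label{MVT}
\sum_{\xi\in\Omega(T)}\bigg|\sum_{X<n\le4X}c_n\xi(n)\bigg|^2\ll(Q+X)\sum_n|c_n|^2,
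\end{equation}
and in particular
\begin{equation}\label{MVL}
\LV(N,V)\ll N^2V^{-2}+QNV^{-2}.
\end{equation}
This proves Proposition \ref{main} when $N\ge Q$.

\section{\texorpdfstring{The matrix $H$ and its eigenvalues}{The matrix H and its eigenvalues}}\label{secH}

In Sections \ref{secH}--\ref{secproof} we assume $1\le N\le Q$ and fix $W\subseteq\Omega(T)$ and $D$ satisfying \eqref{large}. The variables $n,n_i,r_i$ run over positive integers coprime to $q$. We fix $0<\eta<1$, on which constants may depend, and put
\[
M=Q^{1+\eta}/N\ge1.
\]
Fix also a smooth function $\omega\ge0$, supported in $[1/2,3]$ and equal to $1$ on $[1,2]$. For $m\in\Z$ define a function on $G$ by
\begin{equation}\label{hm}
h_m(u,c)=\frac{2\pi\phi(q)}q\,u\,\omega\Big(\frac uN\Big)e\Big(\frac{m(c-u)}q\Big)\qquad(Ne^{-\pi}\le u<Ne^\pi).
\end{equation}
Poisson summation in each residue class modulo $q$ gives, for $\xi=(t,\chi)$,
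\begin{equation}\label{poisson}
\sum_n\omega\Big(\frac nN\Big)\xi(n)=\frac1q\sum_{m\in\Z}\sum_{c\bmod q}\chi(c)\int_0^\infty\omega\Big(\frac uN\Big)u^{it}e\Big(\frac{m(c-u)}q\Big)\dd u=\sum_{m\in\Z}\int_Gh_m\xi.
\end{equation}
Put
\[
h=\sum_{0<|m|\le M}h_m,\qquad H=\bigg(\int_Gh\,\xi\overline{\xi'}\bigg)_{\xi,\xi'\in W},\qquad S_r=\tr(H^r).
\]
The function $h$ is real, so $H$ is Hermitian.

\begin{lemma}\label{spectral}
Let $\lambda=|W|V^2/N$. Either $|W|\ll N^2V^{-2}$, or
\[
\lambda^2\ll S_2\qquad\text{and}\qquad\lambda^3\ll NS_2+|S_3|.
\]
\end{lemma}

\begin{proof}
Let $\Phi$ be the matrix with entries $\omega(n/N)^{1/2}\xi(n)$, with rows indexed by $\xi\in W$. It maps $(a_n)_{n\sim N}$, extended by zero, to $(D(\xi))_{\xi\in W}$. Since $\sum|a_n|^2\le2N$, the positive semidefinite matrix $\Phi\Phi^*$ has an eigenvalue at least $\lambda/2$.

Apply \eqref{poisson} to each entry of $\Phi\Phi^*$. The terms with $m=0$ form a Hermitian matrix of norm $O(N)$, because
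\[
0\le\int_Gh_0\bigg|\sum_{\xi\in W}c_\xi\xi\bigg|^2\ll N\sum_{\xi\in W}|c_\xi|^2.
\]
For $\xi\in\Omega(2T)$ and $m\neq0$, integrating by parts $j$ times gives $\int_Gh_m\xi\ll_jN(Q/N|m|)^j$. With $j\ge3/\eta$, the terms with $|m|>M$ contribute $O(NMQ^{-\eta j})=O(Q^{-1})$ to each entry, and so form a matrix of norm $O(1)$. Hence $\|\Phi\Phi^*-H\|\le CN$ for a constant $C$.

It follows that the eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$ of $H$ are all at least $-CN$, and that $\lambda_1\ge\lambda/2-CN$. If $\lambda\le4CN$ we have the first alternative. Otherwise $\lambda_1\ge\lambda/4$, while $\lambda_1^2\le S_2$ and
\[
\lambda_1^3\le\sum_i\lambda_i^2(\lambda_i+CN)=S_3+CNS_2.\qedhere
\]
\end{proof}

Both traces will be expressed through the kernel
\[
K(x_1,\dots,x_r)=\int_Gh(x_1y)\cdots h(x_ry)\dd y\qquad(r=2,3).
\]
It is symmetric, and it is unchanged when all the $x_i$ are multiplied by the same element of $G$.

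\begin{lemma}[Kernel bound]\label{kernel}
Let $x_i=(v_i,b_i)$ with $e^{-\pi}\le v_i<e^\pi$, and let $x_r=(1,1)$. Then
\[
|K(x_1,\dots,x_r)|\ll\frac{N^r}q\sum_{0<|m_1|,\dots,|m_r|\le M}(\mathbf m\cdot\mathbf b,q)\,k\Big(\frac Nq\,\mathbf m\cdot\mathbf v\Big).
\]
\end{lemma}

\begin{proof}
Write $y=(Nu,c)$. The factor $h(y)$ restricts $u$ to $[1/2,3]$. By the support of $\omega$, formula \eqref{hm} remains valid when its first argument lies in $(3Ne^{-2\pi},Ne^{2\pi}/2)$. This range contains every $Nuv_i$, since $e^\pi>6$. Therefore
\[
K=\Big(\frac{2\pi\phi(q)N}q\Big)^r\sum_{\mathbf m}\frac{C_q(\mathbf m\cdot\mathbf b)}{\phi(q)}\int_{1/2}^3\prod_{i=1}^r\big(uv_i\,\omega(uv_i)\big)\,e\Big(-\frac{Nu}q\,\mathbf m\cdot\mathbf v\Big)\frac{\mathrm du}{2\pi u}.
\]
Estimating the integral trivially or integrating by parts twice, we find that it is $O(k(N\mathbf m\cdot\mathbf v/q))$. The bound for Ramanujan's sum finishes the proof.
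\end{proof}

\section{\texorpdfstring{The contribution of $S_2$}{The contribution of S2}}

\begin{proposition}[$S_2$ bound]\label{S2}
We have $S_2\lessapprox|W|MN^3V^{-2}$.
\end{proposition}

\begin{proof}
Fix $\xi'\in W$ and put $f(y)=\sum_{n\sim N}a_n(h\overline{\xi'})(y/n)$. Then $\int_Gf\xi=D(\xi)H_{\xi,\xi'}$ for $\xi\in W$. By \eqref{large} and Bessel's inequality,
\[
V^2\sum_{\xi\in W}|H_{\xi,\xi'}|^2\le\|f\|_2^2\le\sum_{n_1,n_2\sim N}|K(n_1/n_2,1)|.
\]
Apply Lemma \ref{kernel} and write $j=m_1n_1+m_2n_2$. Then $(\mathbf m\cdot\mathbf b,q)=(j,q)$ and $\mathbf m\cdot\mathbf v=j/n_2$. Each $j$ arises $\lessapprox MN$ times, because $m_1$ and $n_1$ determine the non-zero integer $m_2n_2$. So the last sum is
\[
\lessapprox\frac{MN^3}q\sum_{j\in\Z}(j,q)\,k\Big(\frac jq\Big)\le\frac{MN^3}q\sum_{d\mid q}d\sum_{\ell\in\Z}k\Big(\frac{d\ell}q\Big)\ll\tau(q)MN^3.
\]
Since $S_2=\sum_{\xi,\xi'}|H_{\xi,\xi'}|^2$, it remains only to sum over $\xi'$.
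\end{proof}

\section{\texorpdfstring{The contribution of $S_3$}{The contribution of S3}}\label{secS3}

Define $R=\sum_{\xi\in W}\xi$. Then $|R|\le|W|$, $\|R\|_2^2=|W|$ and $R(1/x)=\overline{R(x)}$.

\begin{proposition}[$S_3$ bound]\label{S3}
We have $|S_3|\lessapprox N^2M^2|W|^{3/2}+N^2M\|R\|_3^3$.
\end{proposition}

The following lemma does the work of \cite[Proposition 8.1]{CGL}.

\begin{lemma}[Affine sums with a GCD twist]\label{affine}
For every non-negative $g\in L^2(G)$,
\[
J(g):=\iint_{G^2}|K(x_1,x_2,1)|\,g(x_1)g(x_2)\dd x_1\dd x_2\lessapprox N^2M^2\|g\|_1^2+N^2M\|g\|_2^2.
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{S3} assuming Lemma \ref{affine}]
By the definition of $H$,
\[
S_3=\iiint_{G^3}h(x_1)h(x_2)h(x_3)\,R(x_1/x_3)R(x_2/x_1)R(x_3/x_2)\dd x_1\dd x_2\dd x_3.
\]
Replace each $x_i$ by $x_iy$ and average over $y\in G$. The values of $R$ do not change, and $h(x_1)h(x_2)h(x_3)$ becomes $K(x_1,x_2,x_3)$. Now take absolute values and apply
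\[
abc\le\tfrac13\big((ab)^{3/2}+(bc)^{3/2}+(ca)^{3/2}\big)
\]
to the three values of $|R|$. The three resulting integrals are equal, since $K$ is symmetric and $|R(1/x)|=|R(x)|$. With $g=|R|^{3/2}$ we get
\[
|S_3|\le\iiint_{G^3}|K(x_1,x_2,x_3)|\,g(x_1/x_3)g(x_2/x_3)\dd x_1\dd x_2\dd x_3=J(g).
\]
Finally $\|g\|_2^2=\|R\|_3^3$, and $\|g\|_1^2\le\|R\|_2^3=|W|^{3/2}$ by H\"older's inequality.
\end{proof}

\begin{proof}[Proof of Lemma \ref{affine}]
In Lemma \ref{kernel} use $(j,q)\le\sum_{d\mid q,\,d\mid j}d$, and extend the sum over $m_3$ to all integers by positivity. For real $z$ and integer $s$, Poisson summation gives
\[
d\sum_{m_3\equiv-s\bmod d}k\Big(\frac Nq(z+m_3)\Big)=\frac qN\sum_{\ell\in\Z}\hat k\Big(\frac{q\ell}{dN}\Big)e\Big(\frac{\ell(z-s)}d\Big).
\]
We take $z=m_1v_1+m_2v_2$ and $s=m_1b_1+m_2b_2$. The exponential then factors into a function of $x_1$ and a function of $x_2$. Writing $x=(v,b)$ with $e^{-\pi}\le v<e^\pi$, put
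\[
\gamma_d(j)=\int_Gg(x)\,e\Big(\frac{j(v-b)}d\Big)\dd x.
\]
Since $\hat k(q\ell/dN)\le\pi e^{-|\ell|/N}$, we obtain
\begin{equation}\label{Jfourier}
J(g)\ll N^2\sum_{d\mid q}\sum_{\ell\in\Z}e^{-|\ell|/N}\bigg|\sum_{0<|m|\le M}\gamma_d(\ell m)\bigg|^2.
\end{equation}

Fix $d$. The term $\ell=0$ is at most $4M^2\|g\|_1^2$. For $\ell\ne0$ apply Cauchy--Schwarz in $m$. A non-zero integer $j$ has at most $2\tau(|j|)$ representations $j=\ell m$, and $|\ell|\ge|j|/M$ in each. So these terms total
\[
\ll M\sum_{j\ne0}\tau(|j|)e^{-|j|/MN}|\gamma_d(j)|^2\lessapprox M\sum_{j\in\Z}|\gamma_d(j)|^2.
\]
For any interval $I$ of length $1$, the functions $e(j(v-b)/d)$ are orthonormal on $I\times\Z/q\Z$ with its uniform probability measure. Indeed, for two indices $j\neq j'$, the sum over $b$ vanishes unless $d\mid j-j'$, and in that case the integral over $v$ vanishes. Extend $g(v,b)/v$ by zero, cover $[e^{-\pi},e^\pi)$ by $24$ disjoint unit intervals, and apply Bessel's inequality on each. This gives
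\[
\sum_{j\in\Z}|\gamma_d(j)|^2\ll\frac q{\phi(q)}\|g\|_2^2\lessapprox\|g\|_2^2.
\]
The lemma follows on summing over $d\mid q$ in \eqref{Jfourier}.
\end{proof}

\section{Energy bound}\label{secE}

Let $E=\|R\|_4^4$. By orthogonality, $E$ is the number of triples $(\xi_1,\xi_2,\xi_3)\in W^3$ with $\xi_1\xi_2\overline{\xi_3}\in W$.

\begin{proposition}\label{energy}
We have $E\lessapprox|W|N^4V^{-4}+|W|^2QN^2V^{-4}$.
\end{proposition}

\begin{proof}
Using \eqref{large} and expanding the square, we find
\begin{equation}\label{energystart}
V^2E\le\sum_{\xi_1,\xi_2,\xi_3\in W}|D(\xi_1\xi_2\overline{\xi_3})|^2\le\sum_{n_1,n_2\sim N}|R(n_1/n_2)|^3\le\sum_{d\le2N}\Sigma_d.
\end{equation}
Here the pairs have been sorted by $d=(n_1,n_2)$, and
\[
\Sigma_d=\sum_{\substack{r_1,r_2\sim N/d\\(r_1,r_2)=1}}|R(r_1/r_2)|^3.
\]

\emph{Small GCD terms: $d\le N^2/Q$.} The fractions in $\Sigma_d$ are distinct and lie in $[1/2,2]$. If two of them, $r_1/r_2$ and $r_3/r_4$, are congruent modulo $q$, then $|r_1r_4-r_2r_3|\ge q$. Their logarithms then differ by at least $qd^2/8N^2$. Cauchy--Schwarz and Lemma \ref{sieve}, applied to $R$ and to $R^2$, give
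\[
\Sigma_d\ll(Q+N^2/d^2)\,|W|^{1/2}E^{1/2}.
\]
These $d$ therefore contribute $O(N^2|W|^{1/2}E^{1/2})$.

\emph{Large GCD terms: $d>N^2/Q$.} Use $|R|^3\le|W||R|^2$, drop the condition $(r_1,r_2)=1$, and then use \eqref{large} again:
\[
\Sigma_d\le|W|\sum_{\xi,\xi'\in W}\bigg|\sum_{r\sim N/d}\xi(r)\overline{\xi'(r)}\bigg|^2\le\frac{|W|}{V^2}\sum_{\xi'\in W}\sum_{\xi\in\Omega(T)}\bigg|D(\xi)\sum_{r\sim N/d}\xi(r)\overline{\xi'(r)}\bigg|^2.
\]
Put $X=N^2/d<Q$. For fixed $\xi'$, the product inside the last absolute value has the form $\sum_{X<n\le4X}c_n\xi(n)$ with $|c_n|\le\tau(n)$. So \eqref{MVT} gives $\Sigma_d\lessapprox|W|^2V^{-2}QN^2/d$.

Summing over $d$ in the two ranges, we arrive at
\[
V^2E\lessapprox N^2|W|^{1/2}E^{1/2}+|W|^2QN^2V^{-2},
\]
which implies the proposition.
\end{proof}

\section{Proof of main proposition}\label{secproof}

\begin{proof}[Proof of Proposition \ref{main}]
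Take $|W|=\LV(N,V)$. We may assume the second alternative of Lemma \ref{spectral}. Recall that $MN=Q^{1+\eta}$. By Proposition \ref{S2},
\[
|W|^2V^4N^{-2}\lessapprox Q^{1+\eta}|W|N^2V^{-2}.
\]
As $\eta$ is arbitrary, this proves \eqref{huxley}.

Next, Cauchy--Schwarz and Proposition \ref{energy} give
\[
\|R\|_3^3\le|W|^{\frac12}E^{\frac12}\lessapprox|W|N^2V^{-2}+|W|^{\frac32}Q^{\frac12}NV^{-2}.
\]
Hence Lemma \ref{spectral} and Propositions \ref{S2} and \ref{S3} yield
\[
|W|^3V^6N^{-3}\lessapprox Q^{2\eta}\big(QN^3V^{-2}|W|+Q^2|W|^{\frac32}+Q^{\frac32}N^2V^{-2}|W|^{\frac32}\big),
\]
so that
\[
|W|\lessapprox Q^{2\eta}\big(Q^{\frac12}N^3V^{-4}+Q^{\frac43}N^2V^{-4}+QN^{\frac{10}3}V^{-\frac{16}3}\big).
\]
We also have $|W|\ll QNV^{-2}$, by \eqref{MVL} and $N\le Q$. The third term may therefore be replaced by
\[
\big(QN^{\frac{10}3}V^{-\frac{16}3}\big)^{\frac35}\big(QNV^{-2}\big)^{\frac25}=QN^{\frac{12}5}V^{-4}=\big(Q^{\frac12}N^3V^{-4}\big)^{\frac25}\big(Q^{\frac43}N^2V^{-4}\big)^{\frac35},
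\]
which is at most the sum of the first two. This proves \eqref{mainbound}, and with it Theorem~\ref{LVE}.
\end{proof}

\section{\texorpdfstring{Application to Dirichlet $L$-functions}{Application to Dirichlet L-functions}}\label{secZ}

We now prove Theorem \ref{ZDE}, using three classical facts. First, $L(s,\chi)$ has $O(\log q(|t|+2))$ zeros with $\Re\rho\ge1/2$ and $|\Im\rho-t|\le1$ \cite[Chapter 16]{Dav}. The other two are the fourth moment bound \cite[Theorem 10.1]{Mont} and the hybrid bound of \cite{HB80}:
\begin{gather}
\sum_{\chi\bmod q}\int_{-U}^U|L(\tfrac12+it,\chi)|^4\dd t\ll_\epsilon(qU)^{1+\epsilon}\qquad(U\ge2),\label{fourth}\\
L(\tfrac12+it,\chi)\ll_\epsilon\big(q(|t|+2)\big)^{3/16+\epsilon}.\label{hybrid}
\end{gather}
Both pass from primitive characters to all characters at the cost of a power of $\tau(q)$. We use \eqref{hybrid} only for $\sigma>9/10$, a range in which \cite{CGL} quotes an earlier density theorem.

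We may suppose that $Q$ is large. Since $\mathcal N\lessapprox Q$ and $\mathcal N$ is monotone in $\sigma$, it suffices to treat each fixed $\sigma\in(1/2,1)$.

\subsection{The zero-detection method}
The following lemma is the standard argument of \cite[Chapter 12]{Mont}.

\begin{lemma}\label{detect}
Fix $0<\delta<1/100$. Let $1/2\le a\le2$, and suppose that $a\ge2/3$ or $a(\sigma-1/2)\ge4/15$. Then there are $P$ and $V$ with $Q^a\le P\lessapprox Q^{3a/2}$ and $V\gtrapprox P^\sigma$ such that
\[
\mathcal N\lessapprox Q^{3a(1-\sigma)+2\delta}+\LV(P,V).
\]
The implied constants may depend on $\sigma$ and $\delta$.
\end{lemma}

\begin{proof}
Discard the zeros of $L(s,\chi_0)$ with $|\Im\rho|\le\log^2Q$, where $\chi_0$ is the principal character. There are $\lessapprox1$ of them. Losing a factor $\lessapprox1$, thin out the remaining zeros so that ordinates belonging to the same character differ by at least $3\log^2Q$.

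Put $X=Q^\delta$, $Y=Q^{3a/4}$, $\mathcal M(s,\chi)=\sum_{n\le X}\mu(n)\chi(n)n^{-s}$ and $c_n=\sum_{d\mid n,\,d\le X}\mu(d)$. For each remaining zero $\rho$, Mellin inversion and a shift of contour give
\begin{multline*}
e^{-1/Y}+\sum_{n>X}c_n\chi(n)n^{-\rho}e^{-n/Y}\\
=\frac1{2\pi i}\int_{\Re s=1/2}L(s,\chi)\mathcal M(s,\chi)Y^{s-\rho}\Gamma(s-\rho)\dd s+o(1).
\end{multline*}
The zero cancels the pole at $s=\rho$, and the term $o(1)$ is the residue at $s=1$ when $\chi=\chi_0$. The ranges $n>Y\log^2Q$ and $|\Im(s-\rho)|>\log^2Q$ also contribute $o(1)$. On the line of integration $\mathcal M\ll X^{1/2}$. So every remaining zero satisfies one of
\begin{gather}
\bigg|\sum_{X<n\le Y\log^2Q}c_ne^{-n/Y}\chi(n)n^{-\rho}\bigg|\gg1,\tag{I}\\
\int_{|t-\Im\rho|\le\log^2Q}|L(\tfrac12+it,\chi)|\dd t\gg Y^{\sigma-1/2}X^{-1/2}.\tag{II}
\end{gather}

\emph{Class-II zeros.} If $a\ge2/3$, H\"older's inequality and \eqref{fourth} show that their number is $\lessapprox X^2QY^{2-4\sigma}\le Q^{3a(1-\sigma)+2\delta}$. If $a(\sigma-1/2)\ge4/15$, then $Y^{\sigma-1/2}\ge Q^{1/5}$, and by \eqref{hybrid} there are none.

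\emph{Class-I zeros.} Split the sum in (I) dyadically. For some $N$ with $X\le N\le Y\log^2Q$, the part with $n\sim N$ is $\gtrapprox1$ at a proportion $\gtrapprox1$ of these zeros. Multiply this part by $N^\rho$, normalize its coefficients using $|c_n|\le\tau(n)$, and apply Lemma \ref{round} with $-\kappa+it=-\rho$. The terms of the sum in that lemma decrease with $j$, and only $O(\log Q)$ are non-zero, because $\LV(N,V)=0$ for $V>2N$. So the number of class-I zeros is $\lessapprox\LV(N,V_0)$ for some $V_0\gtrapprox N^\sigma$.

Let $\nu\ll_\delta1$ be the least integer with $N^\nu\ge Q^a$. If $N\ge Q^{a/2}$, then $N^\nu\le N^2\lessapprox Q^{3a/2}$. Otherwise $N^\nu<Q^aN<Q^{3a/2}$. The $\nu$-th power of a polynomial as in \eqref{large} has coefficients $\lessapprox1$ and splits into $\nu$ dyadic pieces. Hence $\LV(N,V_0)\le\nu\LV(P,V)$ for some $P=2^iN^\nu$ with $0\le i<\nu$, and some $V\gtrapprox P^\sigma$.
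\end{proof}

\subsection{Conclusion}
Let $[Q^\alpha,Q^\beta]$ be an admissible interval in the sense of Section \ref{secred}, and put
\begin{gather*}
A_0=\frac3{2-\sigma},\qquad A_1=\frac{3+\alpha}{1+\sigma},\qquad A_2=\frac{3-3\beta/2}{\sigma},\\
A_3=\frac{21-20\sigma-3\beta}{6(1-\sigma)},\qquad A_4=\frac{15}{3+5\sigma}.
\end{gather*}
For $P$ and $V$ as in Lemma \ref{detect} we have $P^2V^{-2}\lessapprox Q^{3a(1-\sigma)}$. So \eqref{MVL} and \eqref{subdiv} give
\begin{align}
\LV(P,V)&\lessapprox Q^{3a(1-\sigma)}+QP^{1-2\sigma},\label{Z1}\\
\LV(P,V)&\lessapprox Q^{3a(1-\sigma)}+Q^{1+\frac\alpha3}P^{2-4\sigma}+Q^{1-\frac\beta2}P^{3-4\sigma}+QP^{\frac{12}5-4\sigma}.\label{Z2}
\end{align}
Taking $a=A_0/3\ge2/3$ in \eqref{Z1}, with $\delta$ arbitrarily small, we recover Ingham's bound $\mathcal N\lessapprox Q^{A_0(1-\sigma)}$. We claim that also
\begin{equation}\label{claim}
\mathcal N\lessapprox Q^{\max(A_1,A_2,A_3,A_4)(1-\sigma)}.
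\end{equation}
For the interval $[q_1,q_1T]$ this is part (i) of Theorem \ref{ZDE}.

If $\sigma\le7/10$, then $A_0\le A_4$ and the claim follows. If $\sigma>7/10$, take $3a=\max(A_1,A_2,A_4)$. Lemma \ref{detect} applies, since $A_4/3\ge2/3$ for $\sigma\le9/10$ and $(\sigma-1/2)A_4/3\ge4/15$ for $\sigma\ge9/10$. By the choice of $a$, each of the last three terms of \eqref{Z2} is at most $Q^{3a(1-\sigma)}$ at $P=Q^a$. None of them increases with $P$, except for $Q^{1-\beta/2}P^{3-4\sigma}$ when $\sigma<3/4$. That term is at most $Q^{A_3(1-\sigma)}$ as long as $P\le Q^{5/6}$.

There remains the case $7/10<\sigma<3/4$ and $P>Q^{5/6}$. Here $Q^{4/3}P^2\le Q^{1/2}P^3$, so \eqref{mainbound} and \eqref{Z1} give
\[
\LV(P,V)\lessapprox Q^{3a(1-\sigma)}+\min\big(Q^{\frac12}P^{3-4\sigma},QP^{1-2\sigma}\big).
\]
The minimum is largest when its two entries agree, and it then equals $Q^{(5-6\sigma)/(4-4\sigma)}$. The inequality $(5-6\sigma)/(4-4\sigma)\le A_4(1-\sigma)$ is equivalent to $90\sigma^2-127\sigma+45\ge0$, which holds because the discriminant is $-71$. This proves \eqref{claim}.

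Now suppose that $\beta\ge1/2$, as is the case when $Q^\beta=q_1T$ and $q_1\ge\sqrt q$. By Ingham's bound we may replace each $A_i$ in \eqref{claim} by $\min(A_0,A_i)$. The inequality $\min(x/y,x'/y')\le(x+x')/(y+y')$ for positive numbers gives
\[
\min(A_0,A_1)\le2+\frac\alpha3,\qquad\min(A_0,A_2)\le3-\frac{3\beta}4,\qquad\min(A_0,A_4)\le\frac{30}{13},
\]
where in the last case we write $A_0=15/(10-5\sigma)$. The number $B$ is the smaller root of $6B^2-(37+3\beta)B+60$. It lies in $(2,3)$, and $A_0=A_3=B$ at $\sigma=2-3/B$. Since $A_0$ increases with $\sigma$ and $A_3=\frac{10}3-\frac{3\beta-1}{6(1-\sigma)}$ decreases, we have $\min(A_0,A_3)\le B$. Thus
\[
\mathcal N\lessapprox Q^{\max(2+\alpha/3,\ 3-3\beta/4,\ B,\ 30/13)(1-\sigma)}.
\]
The interval $[q_1,q_1T]$ now gives (ii). When $\beta=1$, both $3-3\beta/4=9/4$ and $B=(10-\sqrt{10})/3$ are less than $30/13$, so the interval $[q,Q]$ gives (iii). If no prime factor of $q$ exceeds $T$, there is a chain of divisors from $1$ to $q$ with consecutive ratios at most $T$. The interval $[1,Q]$ is then admissible, and it gives (iv). \qed

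\end{document}
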